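\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bF{\mathbb F} \newcommand\bP{\mathbb P}
\newcommand\mC{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title[Hypersurface sections of Hermitian varieties]{The maximum number of points on a hypersurface section of a Hermitian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Edoukou, Ling and Xing on the largest number of $\bF_{q^2}$-points that a hypersurface of degree $d\leq q$ can share with a nondegenerate Hermitian variety in $\bP^n$. For $n\geq 6$ we determine this number for all $d\leq q^2-q-2$.
\end{abstract}

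\maketitle

\section{Introduction}

Let $q$ be a prime power and $Q=q^2$. All forms, points and linear subspaces in this paper are defined over $\bF_Q$. The nondegenerate Hermitian variety $U_n\subset\bP^n$ is the set of zeros of
\[ h=x_0^{q+1}+\dots+x_n^{q+1}, \]
and we write $u_n=|U_n|$. Evaluating the forms of degree $d$ at representatives of its points gives the functional code $\mC_d(U_n)$ of Lachaud \cite{La}. If $N(f)$ is the number of zeros of $f$ on $U_n$, the word of $f$ has weight $u_n-N(f)$. Finding the minimum distance therefore amounts to maximizing $N(f)$. The case $d=1$ is classical \cite{BC}, and we assume $d\geq2$.

A \emph{pencil form} is a product of linear forms defining distinct hyperplanes through one subspace of codimension $2$, its \emph{axis}. On the whole projective space, pencil forms have the most zeros, by a theorem of Serre \cite{Se}. On $U_n$, the best pencil forms of degree $d\leq q$ have
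\begin{equation}\label{eq:M}
M_n(d):=d\,a_n+u_{n-2}
\end{equation}
zeros, where
\[
a_n:=\begin{cases} q^{2n-3}+q^{n-2} & \text{if $n$ is even},\\
q^{2n-3}+q^{n-1}-q^{n-2} & \text{if $n$ is odd}.\end{cases}
\]
That no nonzero form of degree $d\leq q$ has more zeros was conjectured by S{\o}rensen \cite{So} in 1991 for $n=3$, by Edoukou \cite{Ed} in 2009 for $n=4$, and by Edoukou, Ling and Xing \cite{ELX} in 2011 for all $n$. The earlier results known to us are these.
\begin{center}
\begin{tabular}{ll}
$n=2$ & B\'ezout's theorem\\
$n=3$ & Beelen, Datta and Homma \cite{BDH}\\
$n\geq4$, $d=2$ & \cite{Ed} for $n=4$, then \cite{HS} and \cite{BDFS}\\
$n\geq4$, $d=3$, $q\geq7$ & Datta and Manna \cite{DM} for $n=4$, then Manna \cite{Ma}
\end{tabular}
\end{center}
We know of no settled case with $n\geq4$ and $d\geq4$. We prove the conjectured bound in every case, together with the conjectured description of the extremal forms.

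\begin{theorem}\label{main}
Let $n\geq4$, and let $f$ be a nonzero form of degree $d$ with $2\leq d\leq q$. Then $N(f)\leq M_n(d)$. Equality holds if and only if $f$ is a pencil form whose axis is nondegenerate and whose hyperplanes are all non-tangent to $U_n$ (for even $n$) or all tangent to $U_n$ (for odd $n$). Such forms exist.
\end{theorem}

For $n\geq6$ the method reaches degrees well beyond those in the conjecture, and it also gives the next weights.

\begin{theorem}\label{gap}
Let $n\geq6$ and $2\leq d\leq q^2-q-2$. Let $f$ range over the forms of degree $d$ not divisible by $h$.
\begin{enumerate}
\item If $f$ is not congruent modulo $h$ to a pencil form, then
\[ N(f)\leq M_n(d)-\tfrac14\, q^{2n-5}. \]
\item The maximum of $N(f)$ is $M_n(d)-(d-q-1)q^{n-1}$ if $n$ is odd and $d>q+1$, and it is $M_n(d)$ otherwise.
\item If $n\geq7$, each word of $\mC_d(U_n)$ given by a pencil form is lighter than every nonzero word not given by one. The weights of the former words are the numbers
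\[ u_n-u_{n-2}-d\,q^{2n-3}-c\,(-q)^{n-2}, \]
where $c=1$, $c=1-q$, or $c=d-jq$ with $0\leq j\leq\min\{d,q+1\}$.
\end{enumerate}
\end{theorem}

In the language of codes, and with degenerate varieties included, Theorem \ref{main} gives the following.

\begin{corollary}\label{cor}
Let $n\geq4$ and $2\leq d\leq q$. The minimum distance of $\mC_d(U_n)$ is
\[
\delta=\begin{cases} q^{2n-1}-q^{n-1}-(d-1)a_n & \text{if $n$ is even},\\
q^{2n-1}-(d-1)a_n & \text{if $n$ is odd}.\end{cases}
\]
For a Hermitian variety of rank $n+1$ in $\bP^{n+s}$, the minimum distance is $Q^s\delta$. For example, $\mC_3(U_4)$ over $\bF_9$ is a $[2440,35,1656]$ code, and $\mC_4(U_4)$ over $\bF_{16}$ is a $[17425,70,13200]$ code.
\end{corollary}

The plan of the proof comes from Kaipa's work on linear sections of the Grassmannian \cite[\S3]{Ka}. There the weight of an alternating form is written as a sum, over points, of the weights of the forms induced on the quotients by those points. An indecomposable form is shown to induce a decomposable form at only a few points, and this separates its weight from the minimum.

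We apply this plan to a form $f$ without linear factors. At a zero $P\in U_n$ of $f$, the lines of $U_n$ through $P$ form a copy of $U_{n-2}$, on which the Taylor coefficients of $f$ induce forms. Their weights give a lower bound for the total order of contact of $f$ with these lines. The bound is poor only at certain \emph{flat} points, which take the place of the decomposable contractions. Lemma \ref{flat} shows that flat points are scarce. Summing over $P$ gives Theorem \ref{nonlinear}, which says that $f$ obeys essentially the bound it would obey if it vanished on no line of $U_n$.

Two other ingredients have precedents. Bounding zeros by covering a variety with curves is due to Hansen \cite{Ha}, and incidences with the lines of $U_3$ are counted in \cite{BDH}. The separate treatment of linear factors goes back to \cite{Se}.

\section{Unions of hyperplanes as sections of the Hermitian variety}\label{sec2}

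Let $\perp$ be the polarity of $U_n$. The \emph{radical} of a subspace $\Lambda$ is $\Lambda\cap\Lambda^\perp$, and $\Lambda$ is \emph{nondegenerate} if its radical is empty. The \emph{rank} of $\Lambda$, or of $\Lambda\cap U_n$, is the rank of the restricted Hermitian form. The tangent hyperplanes are the $P^\perp$ with $P\in U_n$. We use the following standard facts \cite{BC,HT}.

\begin{fact}\label{fact}
\begin{enumerate}
\item A Hermitian variety of rank $r+1$ is a cone over $U_r$. If its rank is at least $3$, its equation is absolutely irreducible.
\item We have $(Q-1)u_n=q^{2n+1}-1+(1-q)(-q)^n$. Hence
\begin{equation}\label{eq:u}
u_n=1+Qu_{n-2}+q^{2n-1}=u_{n-1}+q^{2n-1}+(-q)^{n-1}.
\end{equation}
\item A non-tangent hyperplane meets $U_n$ in a copy of $U_{n-1}$. For $P\in U_n$, the set $P^\perp\cap U_n$ is the union of the lines of $U_n$ through $P$. These lines form a copy $U_P$ of $U_{n-2}$ in the quotient $P^\perp/P$.
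\item A subspace of codimension $i$ has rank at least $n+1-2i$.
\item A subspace of codimension $2$ lies on $q+1$, $1$ or $Q+1$ tangent hyperplanes, according as its radical is empty, a point or a line.
\end{enumerate}
\end{fact}

By parts (1) and (2), a Hermitian variety $T\subset\bP^m$ of rank at least $2$ satisfies
\begin{equation}\label{eq:size}
|T|>q^{2m-1}.
\end{equation}
A hyperplane has fewer points than this, so $T$ spans $\bP^m$. By \eqref{eq:u}, for a hyperplane $H$ of $\bP^n$,
\begin{equation}\label{eq:off}
|U_n\setminus H|=\begin{cases} q^{2n-1} & \text{if $H$ is tangent},\\
q^{2n-1}+(-q)^{n-1} & \text{otherwise}.\end{cases}
\end{equation}

From now on $n\geq4$, and we put
\[ u=u_{n-2},\qquad \epsilon=(-q)^{n-2}. \]
For a hyperplane $H$ and a subspace $\Pi$ of codimension $2$, Fact \ref{fact} gives
\[ |H\cap U_n|=u+q^{2n-3}+c(H)\,\epsilon,\qquad |\Pi\cap U_n|=u+c(\Pi)\,\epsilon. \]
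Here $c(H)=1-q$ if $H$ is tangent and $c(H)=1$ otherwise. The table lists $c(\Pi)$, and then the difference $c(H)-c(\Pi)$ for each kind of hyperplane $H\supset\Pi$.
\begin{center}
\begin{tabular}{c|c|cc}
radical of $\Pi$ & $c(\Pi)$ & $H$ non-tangent & $H$ tangent\\ \hline
empty & $0$ & $1$ & $1-q$\\
point & $1$ & $0$ & $-q$\\
line & $1-q$ & does not occur & $0$
\end{tabular}
\end{center}
By part (5) of Fact \ref{fact}, for $d\leq Q-q$ the values of $N$ on pencil forms of degree $d$ are exactly
\begin{equation}\label{eq:pencil}
u+d\,q^{2n-3}+c\,\epsilon,\qquad c\in\{1,1-q\}\cup\{d-jq: 0\leq j\leq\min\{d,q+1\}\}.
\end{equation}

Call a hyperplane \emph{large} if it is non-tangent and $n$ is even, or if it is tangent and $n$ is odd. A large hyperplane contains $M_n(1)=a_n+u$ points of $U_n$, and any other contains fewer.

\begin{lemma}\label{union}
The union of $k\geq1$ distinct hyperplanes contains at most $M_n(k)$ points of $U_n$. Equality holds if and only if all are large and, when $k\geq2$, they share a nondegenerate subspace of codimension $2$.
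\end{lemma}

\begin{proof}
Number the hyperplanes so that $H_1$ contains the most points of $U_n$. For $i\geq2$ let $A_i=(H_i\setminus H_1)\cap U_n$. Then
\[ |A_i|=q^{2n-3}+\bigl(c(H_i)-c(H_1\cap H_i)\bigr)\epsilon. \]
If $n$ is odd, the entry $-q$ of the table cannot occur here. It would make $H_i$ tangent and $H_1$ non-tangent, against the choice of $H_1$. So for either parity $|A_i|\leq a_n$, with equality exactly when $H_i$ is large and $H_1\cap H_i$ is nondegenerate. Thus
\begin{equation}\label{eq:sumA}
|H_1\cap U_n|+|A_2|+\dots+|A_k|\leq M_n(k),
\end{equation}
which proves the bound.

In case of equality all the $H_i$ are large, the $H_1\cap H_i$ are nondegenerate, and the $A_i$ are disjoint. So $H_i\cap H_j\cap U_n\subset H_1$ for $2\leq i<j$. The subspace $H_i\cap H_j$ has rank at least $2$: this is clear for $n\geq5$, and for $n=4$ it holds because $H_i$ is non-tangent. It is therefore spanned by its points on $U_n$, and lies in $H_1$. Hence all the hyperplanes contain $H_1\cap H_2$. The converse is read from the table.
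\end{proof}

A nondegenerate axis lies on $Q-q$ large hyperplanes if $n$ is even, and on $q+1$ if $n$ is odd. In particular the forms described in Theorem \ref{main} exist. It remains to deal with forms that are not products of linear forms.

\section{Hypersurface sections of the Hermitian variety}\label{sec3}

The goal of this section is Theorem \ref{nonlinear}. For a form $g$ and a set of points $T$, let $\|g\|_T$ be the number of points of $T$ at which $g\neq0$. We begin with two estimates for such weights, to be applied to the induced forms.

\begin{fact}[\cite{La,LR}]\label{lachaud}
A projective algebraic set of pure dimension $r$ and degree $D$ has at most $D(1+Q+\dots+Q^r)$ points over $\bF_Q$.
\end{fact}

\begin{lemma}\label{crude}
Let $T\subset\bP^m$ be a Hermitian variety of rank at least $3$. Let $g$ be a form of degree $\mu\geq1$ not divisible by the equation of $T$. Then
\[ \|g\|_T\geq\Bigl(1-\frac{\mu}{Q-q}\Bigr)|T|. \]
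If $q\geq3$ and $2\leq\mu\leq Q-q-2$, then $\mu\|g\|_T\geq\frac43|T|$.
\end{lemma}

\begin{proof}
The two hypersurfaces meet in pure dimension $m-2$ and degree at most $\mu(q+1)$. By Fact \ref{lachaud} and \eqref{eq:size}, the number of zeros of $g$ on $T$ is at most
\[ \mu(q+1)\frac{Q^{m-1}-1}{Q-1}<\frac{\mu\, q^{2m-1}}{Q-q}<\frac{\mu\,|T|}{Q-q}. \]
For the second claim put $K=Q-q\geq6$. On $[2,K-2]$ the concave function $\mu(1-\mu/K)$ is at least $2(1-2/K)\geq\frac43$.
\end{proof}

For a Hermitian variety $T$, let $\delta_\mu(T)$ be the least value of $\|g\|_T$ over the nonzero forms of degree $\mu$ on its ambient space. The following lemma handles rank $2$, and it also gives the degenerate case of Corollary \ref{cor}.

\begin{lemma}\label{cone}
Let $2\leq\mu\leq q$, and let $T\subset\bP^m$ be a Hermitian variety of rank $r+1\geq2$. Then $\delta_\mu(T)=Q^{m-r}\delta_\mu(U_r)$. For $r=1$ this is $Q^{m-1}(q+1-\mu)$.
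\end{lemma}

\begin{proof}
Let $x=0$ be a tangent hyperplane of $U_r$, and let $y$ be a nonzero linear form vanishing at a point of $U_r$ off that hyperplane. The form $x^{\mu-1}y$ shows that $\delta_\mu(U_r)<q^{2r-1}$.

We use induction on $m\geq r$. Suppose the formula holds for $T\subset\bP^m$, so that $\mu\,\delta_\mu(T)<Q^m$. Let $T'\subset\bP^{m+1}$ be the cone over $T$ with a point as vertex. Pulling back forms gives $\delta_\mu(T')\leq Q\,\delta_\mu(T)$.

Each of the $Q^{m+1}$ hyperplanes missing the vertex meets $T'$ in a copy of $T$, and each point other than the vertex lies on $Q^m$ of them. A nonzero form $g$ of degree $\mu$ vanishes identically on at most $\mu$ of them. Therefore
\[ Q^m\|g\|_{T'}\geq(Q^{m+1}-\mu)\,\delta_\mu(T). \]
This gives $\|g\|_{T'}>Q\,\delta_\mu(T)-1$, and the formula follows since $\|g\|_{T'}$ is an integer. Finally $U_1$ consists of $q+1$ points of a line, so $\delta_\mu(U_1)=q+1-\mu$.
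\end{proof}

\begin{definition}
A subspace $\Lambda\subset\bP^n$ is \emph{null} for a form $f$ if $f|_\Lambda$ is a multiple of $h|_\Lambda$.
\end{definition}

If $\deg f\leq q$, or if $\Lambda$ is a line of $U_n$, this simply means that $f|_\Lambda=0$.

For the rest of this section $q\geq3$, and $f$ is a form of degree $e\geq2$ \emph{with no null hyperplane}. We assume
\begin{equation}\label{eq:range}
e\leq q\ \text{ if } n\in\{4,5\},\qquad e\leq Q-q-2\ \text{ if } n\geq6.
\end{equation}
Note that $q\leq Q-q-2$. Let $S$ be the set of zeros of $f$ on $U_n$.

\begin{lemma}\label{divide}
A hyperplane $H$ contains at most $e$ null subspaces of dimension $n-2$.
\end{lemma}

\begin{proof}
Work in the polynomial ring of $H$, and let $z_1,\dots,z_k$ be equations of distinct such subspaces. If $e\leq q$, each $z_i$ divides the nonzero form $f|_H$, so $k\leq e$.

Otherwise $n\geq6$, and the subspaces have rank at least $3$. Each ideal $(z_i,h)$ is then prime, contains $f$, and contains no $z_j$ with $j\neq i$. Dividing out one $z_i$ at a time gives $f\equiv z_1\cdots z_k\,g\pmod h$ for a form $g$. Since $H$ is not null, $g\neq0$, and so $k\leq e$.
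\end{proof}

We now define the induced forms. For $P\in S$ choose coordinates $(z:y)$ on $P^\perp$ with $P=(1:0)$, so that $y$ gives coordinates on $P^\perp/P$. Then $h|_{P^\perp}=h_P(y)$ is the equation of $U_P$, and
\begin{equation}\label{eq:taylor}
f|_{P^\perp}=\sum_{i=1}^e z^{e-i}f_i(y).
\end{equation}
Since $P^\perp$ is not null, some $f_i$ is not divisible by $h_P$. Let $\ell$ be the line through $P$ corresponding to $y\in U_P$. If $\ell$ is not null, the order of vanishing of $f|_\ell$ at $P$ is the least $i$ with $f_i(y)\neq0$.

\begin{definition}
A point $P\in S$ is \emph{singular} if $f_1=0$. Otherwise let $\Pi_P$ be the subspace $f_1=0$ of $P^\perp$, which has dimension $n-2$ and contains $P$. Then $P$ is \emph{flat} if $\Pi_P$ is null, and \emph{ordinary} if it is not. A line $\ell$ of $U_n$ is \emph{regular} if $\ell$ is null and $\ell^\perp$ is not.
\end{definition}

None of these notions changes when a multiple of $h$ is added to $f$. If $P$ is not singular, every null line of $U_n$ through $P$ lies in $\Pi_P$.

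\begin{lemma}\label{flat}
\begin{enumerate}
\item If $P$ is flat, all but at most one of the lines of $U_n$ through $P$ in $\Pi_P$ are regular.
\item A regular line contains at most $e$ flat points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a line $\ell$ is null because $\Pi_P$ is. Suppose $\ell^\perp$ is null. We have $P\in\ell^\perp\subset P^\perp$, and $h|_{P^\perp}$ vanishes to order $q+1$ at $P$. So $f_1$ vanishes on $\ell^\perp$. Comparing dimensions gives $\ell^\perp=\Pi_P$, which determines $\ell$.

(2) Let $\ell$ be regular. The subspaces $\Pi_P$, for flat $P\in\ell$, all contain $\ell$. They are distinct: if $\Pi_P=\Pi_{P'}$ with $P\neq P'$, this null subspace would equal $P^\perp\cap P'^\perp=\ell^\perp$. By Lemma \ref{divide} it is enough to show that they lie in one hyperplane.

Fix a flat point $P_0\in\ell$, represented by a vector $v$. After subtracting a multiple of $h$ from $f$, we may assume $f|_{\Pi_{P_0}}=0$. The differential $df_v$ restricts to the nonzero form $f_1$ on $P_0^\perp$. Its kernel is thus a hyperplane $H$ with $H\cap P_0^\perp=\Pi_{P_0}$. The kernel of $dh_v$ is $P_0^\perp$.

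Let $P\in\ell$ be flat, and write $f=rh$ on $\Pi_P$. As $P_0\in\Pi_P$ and $h(v)=0$, we have
\begin{equation}\label{eq:diff}
df_v=r(v)\,dh_v\quad\text{on }\Pi_P.
\end{equation}
We claim that $r(v)=0$. If $e\leq q$, then $r=0$. Otherwise $n\geq6$, and we consider $W=\Pi_P\cap P_0^\perp$, which contains $P_0$. By \eqref{eq:diff}, $W\subset H\cap P_0^\perp=\Pi_{P_0}$, so $rh$ is identically zero on $W$. But $W$ has codimension at most $3$, so $h|_W\neq0$ by part (4) of Fact \ref{fact}. Hence $r|_W=0$, which proves the claim. Now \eqref{eq:diff} gives $\Pi_P\subset H$.
\end{proof}

Lemma \ref{flat} allows us to extend the order of vanishing to null lines, with the flat points acting as zeros. Put
\[
(\beta,\gamma)=(0,0)\ \text{ if } n\in\{4,5\},\qquad
(\beta,\gamma)=\Bigl(\frac19,\frac4{9e}\Bigr)\ \text{ if } n\geq6.
\]
For $P\in S$ and a line $\ell$ of $U_n$ through $P$, define
\[
m(P,\ell)=\begin{cases}
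\operatorname{ord}_P(f|_\ell) & \text{if $\ell$ is not null},\\
1+\gamma & \text{if $\ell$ is regular and $P$ is flat},\\
-\beta & \text{if $\ell$ is regular and $P$ is not flat},\\
0 & \text{if $\ell$ is null but not regular},
\end{cases}
\]
and let $w(P)=\sum_{\ell\ni P}m(P,\ell)$. Finally put
\begin{equation}\label{eq:lambda}
\lambda=\begin{cases}
e\,(1+q^{-3}) & \text{if $n=4$, or if $n=5$ and $e=q$},\\
e\,(1+q^{-5}) & \text{if $n=5$ and $e<q$},\\
e-\frac1{4Q} & \text{if } n\geq6.
\end{cases}
\end{equation}

\begin{proposition}\label{local}
Every $P\in S$ satisfies $w(P)\geq eu/\lambda$.
\end{proposition}

\begin{proof}
Suppose first that $P$ is singular. Let $\mu\geq2$ be least such that $h_P$ does not divide $f_\mu$. The $f_i$ with $i<\mu$ vanish on $U_P$, so each $y\in U_P$ with $f_\mu(y)\neq0$ gives a line with $m(P,\ell)=\mu$. By Lemma \ref{crude},
\[ w(P)\geq\mu\|f_\mu\|_{U_P}-\beta u\geq\tfrac{11}{9}u\geq eu/\lambda. \]

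Now let $P$ be nonsingular. Let $T$ be the section of $U_P$ by $f_1=0$, and let $t=|T|$. Thus $T$ is a Hermitian variety in $\bP^{n-3}$ of rank $n-2$ or $n-3$. Each of the $u-t$ lines outside $T$ has $m(P,\ell)=1$. If $P$ is flat, part (1) of Lemma \ref{flat} gives
\begin{equation}\label{eq:wflat}
w(P)\geq u-1+\gamma(t-1).
\end{equation}
If $P$ is ordinary, let $\mu\geq2$ be least such that the restriction $g$ of $f_\mu$ to $f_1=0$ is not divisible by the equation of $T$. Since all null lines through $P$ belong to $T$, the argument of the singular case gives
\begin{equation}\label{eq:word}
w(P)\geq u-t+\mu\|g\|_T-\beta t.
\end{equation}

\emph{The case $n\geq6$.} Here $T$ has rank at least $3$. For ordinary $P$, Lemma \ref{crude} and \eqref{eq:word} give $w(P)\geq u+\frac29t$. As $\gamma\leq\frac29$, the bound \eqref{eq:wflat} holds for ordinary points too.

By \eqref{eq:size} we have $t-1\geq q^{2n-7}$. From $(Q-1)u\leq q^{2n-3}+q^{n-1}$ and $q\geq3$ we get $u\leq\frac43q^{2n-5}$. Hence $\gamma(t-1)\geq u/(3eQ)$. Also $u\geq q^7\geq27eQ$. Therefore
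\[ w(P)\geq u\Bigl(1+\frac{8}{27eQ}\Bigr)\geq u\Bigl(1-\frac1{4eQ}\Bigr)^{-1}=\frac{eu}{\lambda}. \]

\emph{The case $n=4$.} Now $\beta=\gamma=0$. For ordinary $P$, either $t=1$, or $T\cong U_1$ and
\[ \mu\|g\|_T\geq\mu(q+1-\mu)\geq q=t-1. \]
So every nonsingular $P$ has $w(P)\geq u-1=q^3=eu/\lambda$.

\emph{The case $n=5$.} Again $\beta=\gamma=0$. Let $P$ be ordinary. If $T$ has rank $3$, then $\mu\|g\|_T\geq t$ by Lemma \ref{crude}. If $T$ has rank $2$, then $t=1+(q+1)Q$, and Lemma \ref{cone} gives
\[ \mu\|g\|_T\geq\mu(q+1-\mu)Q. \]
For $\mu\leq q-1$ this is at least $2(q-1)Q\geq t-1$. For $\mu=q$ it equals $t-1-Q$.

Recall that $u=(q^3+1)(Q+1)$. If $e<q$, every nonsingular $P$ has $w(P)\geq u-1\geq u/(1+q^{-5})$. If $e=q$, it has $w(P)\geq u-1-Q=u/(1+q^{-3})$.
\end{proof}

\begin{theorem}\label{nonlinear}
Let $q\geq3$. Let $f$ have no null hyperplane, and let its degree $e\geq2$ satisfy \eqref{eq:range}. Then, for every hyperplane $H$, its set $S$ of zeros on $U_n$ satisfies
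\[ |S|\leq\lambda\,\frac{u_n}{Q+1}\qquad\text{and}\qquad |S\setminus H|\leq\lambda\,\frac{|U_n\setminus H|}{Q}. \]
\end{theorem}

\begin{proof}
Let $\ell$ be a line of $U_n$, and let $\ell'$ be $\ell$ with at most one point removed. We claim that
\begin{equation}\label{eq:line}
\sum_{P\in S\cap\ell'}m(P,\ell)\leq e.
\end{equation}
If $\ell$ is not null, this holds because $f|_\ell$ is a nonzero binary form of degree $e$. If $\ell$ is null but not regular, the sum is zero. If $\ell$ is regular, part (2) of Lemma \ref{flat} bounds the sum by $e(1+\gamma)-(Q-e)\beta$. This equals $e$ for $n\leq5$. For $n\geq6$ it is at most $e+\frac49-\frac59$, since $Q-e\geq q+2\geq5$.

There are $u_nu/(Q+1)$ lines on $U_n$. Summing \eqref{eq:line} over them with $\ell'=\ell$, and using Proposition \ref{local}, we get
\[ |S|\,\frac{eu}{\lambda}\leq\sum_{P\in S}w(P)\leq e\,\frac{u_nu}{Q+1}. \]
This is the first bound. For the second, sum \eqref{eq:line} with $\ell'=\ell\setminus H$ over the lines of $U_n$ not contained in $H$. There are $|U_n\setminus H|\,u/Q$ such lines, and they include all lines of $U_n$ through points of $S\setminus H$.
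\end{proof}

\section{Proof of the main results}\label{sec4}

Let $f$ be a form of degree $d$ not divisible by $h$. If a hyperplane $x=0$ is null for $f$, then $f$ is congruent modulo $h$ to a multiple of $x$. Repeating this, we can write
\begin{equation}\label{eq:factor}
f\equiv L_1\cdots L_{d-e}\;g\pmod h,
\end{equation}
where the $L_i$ are linear and $g$ is a form of degree $e$ with no null hyperplane. Necessarily $e=0$ or $e\geq2$. For $d\leq q$ the congruence is an equality. Let $S$ be the set of zeros of $g$ on $U_n$. If $e<d$ and $H$ is the hyperplane $L_1=0$, Lemma \ref{union} gives
\begin{equation}\label{eq:split}
N(f)\leq M_n(d-e)+|S\setminus H|,
\end{equation}
with strict inequality unless $H$ is large.

\begin{proof}[Proof of Theorem \ref{gap}]
The range of $d$ forces $q\geq3$.

(1) Suppose $2\leq e<d$. By \eqref{eq:off}, $|U_n\setminus H|/Q\leq a_n$. So \eqref{eq:split} and Theorem \ref{nonlinear} give
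\[ N(f)\leq M_n(d-e)+\Bigl(e-\frac1{4Q}\Bigr)a_n=M_n(d)-\frac{a_n}{4Q}. \]
Suppose $e=d$. Lemma \ref{union}, applied to all the hyperplanes through an axis, gives $u_n\leq(Q+1)a_n+u$. By Theorem \ref{nonlinear},
\[ N(f)\leq\Bigl(d-\frac1{4Q}\Bigr)\Bigl(a_n+\frac u{Q+1}\Bigr)\leq M_n(d)-\frac{a_n}{4Q}. \]
Both bounds suffice, because $a_n/Q\geq q^{2n-5}$.

Suppose $e=0$. If two of the $L_i$ are proportional, then $N(f)\leq M_n(d)-a_n$. Otherwise they define distinct hyperplanes $H_1,\dots,H_d$ with no common axis, which we number as in the proof of Lemma \ref{union}. For some $j\geq3$ the subspace $H_2\cap H_j$ is not contained in $H_1$. It has rank at least $3$, so Lemma \ref{crude} with $\mu=1$ and \eqref{eq:size} give $|A_2\cap A_j|\geq\frac56q^{2n-5}$. These points are counted at least twice in \eqref{eq:sumA}. Hence $N(f)\leq M_n(d)-\frac56q^{2n-5}$.

(3) The numbers $c$ in \eqref{eq:pencil} lie in the interval $[d-dq,d]$, and $M_n(d)$ is the value of $u+dq^{2n-3}+c\epsilon$ at one end of that interval. So every pencil form has at least $M_n(d)-dq^{n-1}$ zeros. For $n\geq7$,
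\[ q^{n-4}-4d\geq q^3-4(q^2-q-2)=q(q-2)^2+8>0, \]
that is, $dq^{n-1}<\frac14q^{2n-5}$. The assertion follows from (1) and \eqref{eq:pencil}.

(2) If $n$ is even or $d\leq q+1$, a nondegenerate axis lies on at least $d$ large hyperplanes. The maximum is then $M_n(d)$, by (1) and Lemma \ref{union}. Otherwise $n\geq7$, and by (3) the maximum is the largest number in \eqref{eq:pencil}. As $\epsilon<0$, this is the one with $c=d-(q+1)q$, namely $M_n(d)-(d-q-1)q^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{union} settles the case $e=0$. We must show that $N(f)<M_n(d)$ when $e\geq2$. For $q\geq3$ and $n\geq6$ this follows from part (1) of Theorem \ref{gap}.

\emph{The case $q\geq3$, $n=4$.} Here $a_4=q^5+q^2$, $u=q^3+1$ and $u_4=(q^5+1)(Q+1)$. If $e=d$, Theorem \ref{nonlinear} gives
\[ N(f)\leq d(1+q^{-3})(q^5+1)=d\,a_4+d(1+q^{-3})<M_4(d). \]
If $e<d$, it gives $|S\setminus H|\leq e(1+q^{-3})q^5=e\,a_4$, and by \eqref{eq:off} the inequality is strict when $H$ is large. When $H$ is not large, \eqref{eq:split} is strict. In both cases $N(f)<M_4(d)$.

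\emph{The case $q\geq3$, $n=5$.} Here $a_5=q^7+q^4-q^3$, $u=q^5+q^3+q^2+1$ and
\[ \frac{u_5}{Q+1}=(q^5+1)\Bigl(Q+\frac1{Q+1}\Bigr)<q^7+q^3+q^2. \]
If $e=d$, then Theorem \ref{nonlinear} and $d\leq q$ give
\[ N(f)<d(1+q^{-3})(q^7+q^3+q^2)\leq d\,a_5+2q^4+q^3+q+1<M_5(d). \]
If $e<d$, then $e<q$, so
\[ |S\setminus H|\leq e(1+q^{-5})(q^7+q^2)<e\,a_5, \]
and \eqref{eq:split} gives $N(f)<M_5(d)$.

\emph{The case $q=2$.} Now $f$ is an irreducible quadratic form on $V=\bF_4^{n+1}$. Degree $2$ is the subject of \cite{BDFS}; we include a short direct argument. For a quadratic form $\phi:V\to\bF_2$ let $E(\phi)$ be the average of $(-1)^\phi$. The polar form of $\phi$ has even rank $r$, and $|E(\phi)|\leq2^{-r/2}$. Let $\rho$ be the proportion of vectors at which $f=0$. Since $h$ takes values in $\bF_2$,
\[
\rho=\frac14\sum_{a\in\bF_4}E(\Tr(af)),\qquad
\frac{3N(f)+1}{4^{n+1}}=\frac\rho2+\frac18\sum_{a\in\bF_4}E(h+\Tr(af)).
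\]

Let $B$ be the polar form of $f$. If $B$ has rank at least $4$ over $\bF_4$, then $\rho\leq\frac14(1+\frac3{16})=\frac{19}{64}$. Otherwise the irreducible form $f$ is equivalent to $x_0x_1+x_2^2$ or to an anisotropic binary form, and $\rho\leq\frac14$.

Put $\langle v,z\rangle=\sum v_iz_i^2$. The polar form of $h+\Tr(af)$ is $\Tr(\langle v,z\rangle+aB(v,z))$. Its radical $R$ consists of the $z$ with $\langle\cdot,z\rangle=aB(\cdot,z)$. Let $\omega\in\bF_4\setminus\bF_2$. If $z$ and $\omega z$ both lie in $R$, then $(\omega^2-\omega)\langle\cdot,z\rangle=0$, so $z=0$. Thus $\dim_{\bF_2}R\leq n+1$. The rank is therefore at least $n+1\geq5$, and being even it is at least $6$. For $a=0$ it is $2n+2\geq10$. Hence
\[ \frac{3N(f)+1}{4^{n+1}}\leq\frac{19}{128}+\frac18\Bigl(\frac38+\frac1{32}\Bigr)=\frac{51}{256}. \]
So $N(f)<17\cdot4^{n-3}$, whereas $M_n(2)>2^{2n-2}+2^{2n-5}=18\cdot4^{n-3}$.
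\end{proof}

Corollary \ref{cor} follows by computing $u_n-M_n(d)$ from \eqref{eq:u} and applying Lemma \ref{cone}.

\section{Conclusion}

We have proved the bound conjectured by Edoukou, Ling and Xing for all $q$, all $n\geq4$ and all $d\leq q$, and have found the forms that attain it. With B\'ezout's theorem, \cite{BDH} and Lemma \ref{cone}, this gives the minimum distance of the functional code of degree $d\leq q$ on every Hermitian variety of rank at least $2$. For $n\geq6$ we have also found the minimum distance of $\mC_d(U_n)$ up to degree $q^2-q-2$, and for $n\geq7$ the next weights.

Larger degrees are not covered. For $n=4,5$ the obstacle is that the variety $T$ in Proposition \ref{local} can have rank $2$, so that its equation factors. For $n\geq6$ it is that Lemma \ref{crude} becomes too weak as the degree approaches $q^2-q$. The function $w$ can also be defined on a quadric, and it would be interesting to know in which degrees it yields the minimum distance there.

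\begin{thebibliography}{99}

\bibitem{BDFS} D.~Bartoli, M.~De Boeck, S.~Fanali and L.~Storme, On the functional codes defined by quadrics and Hermitian varieties, \emph{Des. Codes Cryptogr.} 71 (2014), 21--46.

\bibitem{BDH} P.~Beelen, M.~Datta and M.~Homma, A proof of S{\o}rensen's conjecture on Hermitian surfaces, \emph{Proc. Amer. Math. Soc.} 149 (2021), 1431--1441.

\bibitem{BC} R.~C.~Bose and I.~M.~Chakravarti, Hermitian varieties in a finite projective space $PG(N,q^2)$, \emph{Canad. J. Math.} 18 (1966), 1161--1182.

\bibitem{DM} M.~Datta and S.~Manna, Maximum number of points on an intersection of a cubic threefold and a non-degenerate Hermitian threefold, \emph{Finite Fields Appl.} 98 (2024).

\bibitem{Ed} F.~A.~B.~Edoukou, Codes defined by forms of degree 2 on non-degenerate Hermitian varieties in $\bP^4(\bF_q)$, \emph{Des. Codes Cryptogr.} 50 (2009), 135--146.

\bibitem{ELX} F.~A.~B.~Edoukou, S.~Ling and C.~Xing, Structure of functional codes defined on non-degenerate Hermitian varieties, \emph{J. Combin. Theory Ser. A} 118 (2011), 2436--2444.

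\bibitem{HS} A.~Hallez and L.~Storme, Functional codes arising from quadric intersections with Hermitian varieties, \emph{Finite Fields Appl.} 16 (2010), 27--35.

\bibitem{Ha} S.~H.~Hansen, Error-correcting codes from higher-dimensional varieties, \emph{Finite Fields Appl.} 7 (2001), 530--552.

\bibitem{HT} J.~W.~P.~Hirschfeld and J.~A.~Thas, \emph{General Galois Geometries}, Oxford University Press, 1991.

\bibitem{Ka} K.~Kaipa, An asymptotic formula in $q$ for the number of $[n,k]$ $q$-ary MDS codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 7047--7057.

\bibitem{La} G.~Lachaud, Number of points of plane sections and linear codes defined on algebraic varieties, in \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, 77--104.

\bibitem{LR} G.~Lachaud and R.~Rolland, On the number of points of algebraic sets over finite fields, \emph{J. Pure Appl. Algebra} 219 (2015), 5117--5136.

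\bibitem{Ma} S.~Manna, Intersection of non-degenerate Hermitian variety and cubic hypersurface, preprint, 2025.

\bibitem{Se} J.-P.~Serre, Lettre \`a M.~Tsfasman, \emph{Ast\'erisque} 198--200 (1991), 351--353.

\bibitem{So} A.~B.~S{\o}rensen, \emph{Rational points on hypersurfaces, Reed--Muller codes and algebraic-geometric codes}, Ph.D. thesis, Aarhus University, 1991.

\end{thebibliography}

\end{document}
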